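\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,cite}

\newcommand{\dd}{{\rm d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\bar{\mathcal{O}}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\Sf}{\Sigma_{\rm f}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\begin{center}
\textbf{\LARGE Optimal observables and phase-space\\[0.3em]
ambiguities at finite resolution\\}
\vspace{2\baselineskip}
Claude. Autonomous unpublished manuscript\\
\vspace{2\baselineskip}
\textbf{Abstract}\\
\vspace{\baselineskip}
\parbox{0.9\textwidth}{For final states that can be reconstructed only up to
ambiguities, optimal observables are known explicitly as sums over the
kinematic solutions. These formulae presuppose a perfect detector and
resonances of zero width. We give explicit observables for an arbitrary
distribution of small measurement errors, and we calculate the minimal
covariance matrix, which they attain up to a controlled remainder. The effect
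of a resolution~$\epsilon$ is dominated by the surfaces on which two solutions
merge in the presence of a further solution or of a background. There the
usual observables lose information of order~$\epsilon^{1/2}$. The unavoidable
loss is only of order $\epsilon\sqrt{\ln(1/\epsilon)}$ for Gaussian errors and
of order~$\epsilon^{2/3}$ for a Breit--Wigner width. All coefficients are
obtained as surface integrals. For Gaussian errors, and away from cusps and
intersections of the surfaces, the new observables are optimal up to terms of
order~$\epsilon^{5/2}$ times logarithms.}
\end{center}

\pagebreak


\section{Introduction}
\label{sec-intro}

A large part of the programme of the LHC and of a future $e^+e^-$ collider
consists of precision measurements of couplings, for instance those of the
gauge bosons, the top quark and the $\tau$~lepton. The relevant final states
usually contain neutrinos. Their momenta are obtained from mass-shell
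conditions, which in general have several solutions. An example is
$\gamma\gamma\rightarrow WW$ with a Compton spectrum for the
photons~\cite{NNPU}. In practice the same conditions often have no real
solution at all, because momenta are mismeasured and resonances are off shell,
see e.g.~\cite{nosol}.

For such reactions one wants to know the smallest statistical errors that any
analysis can reach, and one wants observables that reach them. The method of
optimal observables~\cite{AS,DN1,DN2} answers both questions. Nachtmann and
Nagel~\cite{NN} expressed these observables and their covariance matrix, for
generic ambiguities, through sums over the solutions weighted with inverse
Jacobians. Weights for the solutions also underlie recent work on spin
tomography and $\tau$~reconstruction~\cite{weights}. The formulae of~\cite{NN}
assume that the measured variables are exact. They were expected to stay nearly
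optimal as long as the resolution distorts the distributions only a little.
However, the inverse Jacobian diverges wherever two solutions merge, and there
the distortion is large for any resolution.

With smearing included, the optimal observables are conditional expectation
values. They can be evaluated by numerical integration over transfer
functions~\cite{Kondo} or learned from simulated events~\cite{Brehmer},
see~\cite{Chai} for a comparison with the unsmeared observables. These methods
give numbers for a particular set-up, but no closed expressions and no law for
the dependence on the resolution. Analytic results exist for regular
situations. Errors of size~$\epsilon$ change a smooth distribution at
order~$\epsilon^2$~\cite{Chesher}, and a small width changes a total rate at
first order~\cite{UK}. The surfaces on which solutions merge have been studied
as a tool for mass measurements~\cite{sing}. The smeared profile of a
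square-root singularity, which we shall use, is familiar from the Jacobian peak
in $W$~decay~\cite{SNV} and from caustics in gravitational lensing~\cite{lens}.
To our knowledge the effect of these surfaces on the attainable errors of
couplings has not been determined.

In this paper we extend the formulae of~\cite{NN} to finite resolution. We
calculate the loss of information that no method, numerical or learned, can
avoid. We construct explicit observables that attain this bound and need no
integration of matrix elements. We also show that the observables of~\cite{NN}
miss it: if solutions merge on top of another contribution, their loss exceeds
the unavoidable one by a factor that diverges for $\epsilon\rightarrow0$.

The plan of the paper is the following. Sect.~\ref{sec-opt} collects the
properties of optimal observables that we need. In Sect.~\ref{sec-amb} we
derive the general result, (\ref{eq-main1}) and~(\ref{eq-main2}). It is
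sharpened for Gaussian errors in Sect.~\ref{sec-gauss} and applied to finite
widths in Sect.~\ref{sec-width}. Up to that point the neighbourhood of an
exceptional set, generically of codimension two, is excluded by a cut. In
Sect.~\ref{sec-inter} we give conditions under which this cut can be removed.
Sect.~\ref{sec-concl} contains our conclusions.


\section{Optimal observables}
\label{sec-opt}

We first recall the method, in a form that includes smearing. Let the
$d$~variables $\chi\in B$ specify the final state. The region~$B$ is compact
with piecewise smooth boundary. It may have several components, so that
backgrounds and wrong particle assignments are covered. Further variables that
do not affect the measurement are integrated out as in~\cite{NN}. The
$d$~measured variables are
\begin{equation}
\phi=F(\chi,\zeta).
\end{equation}
Here $\zeta$ is a vector of small unobserved quantities, such as measurement
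errors or deviations from the mass shell. We denote the average over~$\zeta$ by
$\av{\cdots}$ and measure the size of the smearing by
\begin{equation}
\mu=\av{\min(|\zeta|,1)}.
\end{equation}
The cross section at given~$\zeta$ depends on small couplings~$h_i$,
\begin{equation}
\dd\sigma/\dd\chi=T_0(\chi,\zeta)+\sum_iT_{1i}(\chi,\zeta)\,h_i+O(h^2),
\end{equation}
whereas $F$ and the distribution of~$\zeta$ do not. The index~$\alpha$ will
stand for $0$ or~$1i$. We assume that $|T_{1i}|\le MT_0$, that
$\int\dd\chi\,T_0$ is bounded in~$\zeta$, and that
$J=\det\partial F/\partial\chi$ is non-zero almost everywhere. For
$|\zeta|\le\zeta_0$ we take $F$ and~$T_\alpha$ to be smooth on a neighbourhood
of~$B$, with $T_0>0$.

At fixed~$\zeta$ the distribution of~$\phi$ has the expansion
coefficients~\cite{NN}
\begin{equation}
\label{eq-sum}
S_\alpha(\phi,\zeta)=\sum_k|J_k|^{-1}\,T_\alpha(\chi_k,\zeta),
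\end{equation}
where the $\chi_k$ are the solutions of $F(\chi,\zeta)=\phi$. Let events be
accepted with a smooth probability~$\eta(\phi)$, and put
$S_\alpha=S_\alpha(\phi,0)$. For an ideal experiment the optimal observables and
the information matrix are
\begin{equation}
\label{eq-ideal}
\cO_i=\frac{S_{1i}}{S_0},\qquad
I_{ij}=\frac{H_{ij}}{\sigma_0}-\frac{\sigma_{1i}\sigma_{1j}}{\sigma_0^2},
\end{equation}
with
\begin{equation}
H_{ij}=\int\dd\phi\,\eta\,\frac{S_{1i}S_{1j}}{S_0},\qquad
\sigma_\alpha=\int\dd\phi\,\eta\,S_\alpha .
\end{equation}
We assume $I$ to be invertible. In the real experiment $S_\alpha$ is replaced by
$\bar S_\alpha=\av{S_\alpha(\phi,\zeta)}$, which defines $\bO_i$, $\bar I$,
$\bar H$ and~$\bar\sigma_\alpha$. Since $\int\dd\chi\,\eta(F)\,T_\alpha$ is
smooth in~$\zeta$, we have $\bar\sigma_\alpha-\sigma_\alpha=O(\mu)$. Constants
called~$C$ or implied by~$O$ may depend on the reaction and on~$\eta$, but not
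on the distribution of~$\zeta$.

Suppose now that the~$h_i$ are estimated from the mean values of bounded
observables~$f_i(\phi)$ over $N$~events, calibrated with the smeared
distribution. For $h\rightarrow0$ the estimators have the covariance
matrix~\cite{DN1}
\begin{equation}
V(h)=\frac1N\,I[f]^{-1},\qquad I[f]=c^{\rm T}V(f)^{-1}c,\qquad
c_{ij}={\rm Cov}(f_i,\bO_j).
\end{equation}
Here covariances and expectation values~$E_0$ refer to the density
$\eta\bar S_0/\bar\sigma_0$. The choice $f=\bO$ gives $I[f]=\bar I$, the
Rao--Cram\'er--Fr\'echet bound for all unbiased methods. We define the
\emph{loss matrix}~$L[f]$ by
\begin{equation}
\label{eq-loss}
V(h)=\frac1N\left(I-\frac{L[f]}{\sigma_0}\right)^{-1}.
\end{equation}
Thus $L[\bO]$ is the unavoidable loss, and $L[\cO]$ is the loss incurred with
the observables of~\cite{NN}.

To compare them we put $\delta=\bO-f$ and
$X_{ij}[f]=\int\dd\phi\,\eta\,\bar S_0\,\delta_i\delta_j$. Inserting
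$\bO=f+\delta$ in $\bar I=V(\bO)$ and in~$c$, we find the matrix relations
\begin{equation}
\label{eq-excess}
0\le\bar I-I[f]=V(\delta)-{\rm Cov}(\delta,f)\,V(f)^{-1}\,{\rm Cov}(f,\delta)
\le X[f]/\bar\sigma_0 .
\end{equation}
For all observables used below $V(f)$ tends to~$I$ as $\mu\rightarrow0$.
Therefore
\begin{equation}
\label{eq-LX}
L[f]=H-\bar H+X[f]+O\big(|\bar\sigma-\sigma|\big)+O\big(E_0[|\delta|]^2\big).
\end{equation}
The matrices $H$, $\bar H$ and~$X$ are symmetric, and our observables will be
linear in the~$T_{1i}$. It is then enough to treat an arbitrary linear
combination of the couplings, and we drop the index~$i$ in the derivations. We
shall use
\begin{equation}
\label{eq-G}
G[f]\equiv\bar H-X[f]=\int\dd\phi\,\eta\,\big(2f\bar S_1-f^2\bar S_0\big).
\end{equation}

Finally, let $P_\alpha(\phi)$ be any approximation to~$\bar S_\alpha$ with
$|P_1|\le MP_0$, and let $f=P_1/P_0$. Where $P_0=0$ any value with $|f|\le M$ is
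allowed. The function $P_1^2/P_0$ has a bounded gradient on the cone
$|P_1|\le MP_0$, and $\bar S_0\delta=(\bar S_1-P_1)-f(\bar S_0-P_0)$. Hence
\begin{equation}
\label{eq-lip}
\Big|\bar H-\int\dd\phi\,\eta\,\frac{P_1^2}{P_0}\Big|+X[f]+E_0[|\delta|]
\le C\,\|\bar S-P\|,
\end{equation}
where $\|P\|=\sum_\alpha\int\dd\phi\,\eta\,|P_\alpha|$.


\section{Ambiguities at finite resolution}
\label{sec-amb}

At $\zeta=0$ the number of terms in~(\ref{eq-sum}) can change only on the
set~$\Sigma$, by which we mean the image of the zeros of~$J$ and of the boundary
of~$B$. There are two basic mechanisms. At a \emph{fold} two solutions merge at
a point~$\chi_*$, where $\partial F/\partial\chi$ has one null vector~$e$ and the
derivative $\partial_eJ$ is non-zero. At an \emph{edge} a solution with $J\neq0$
leaves~$B$ through a smooth boundary point~$\chi_*$, for instance at the end
point of a Compton spectrum. We allow several pairs, or several solutions, to
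disappear together, provided they do so for all small~$\zeta$. This happens when
two jets cannot be distinguished.

Let $Z$ consist of those points near which $\Sigma$ is not a single fold or a
single edge. Examples are cusps and intersections. For generic~$F$ the set~$Z$
has codimension at least two~\cite{GG}. Until Sect.~\ref{sec-inter} we assume
that $\eta$ vanishes in some neighbourhood of~$Z$, which may be as small as one
likes.

Near~$\Sigma$ we write $\phi=y+x\,\nu(y)$. Here $y\in\Sigma$, and $\nu$ is the
unit normal pointing to the side with more solutions. We choose $x_0$ so small
that the strips $|x|\le x_0$ do not overlap in the accepted region. Then
$\dd\phi=(1+O(x))\,\dd x\,\dd y$, with the surface element~$\dd y$. Near a fold
point the Morse lemma with parameters provides coordinates $(y,v)$ on~$B$ in
which $x=v^2-u(y,\zeta)$. The two solutions are $v=\pm\sqrt{x+u}$. The sum of
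their cross sections is smooth and even in~$v$, and is therefore a smooth
function of~$v^2$~\cite{Whitney}. At an edge we use the implicit-function theorem
instead. For sufficiently small~$\zeta_0$ we obtain in each strip
\begin{equation}
\label{eq-normal}
S_\alpha(\phi,\zeta)=R_\alpha(\phi,\zeta)
+A_\alpha(\phi,\zeta)\,p\big(x+u(y,\zeta)\big),\qquad
p(x)=\theta(x)\,x^{-\beta},
\end{equation}
with $\beta=1/2$ for a fold and $\beta=0$ for an edge. The functions $A_\alpha$,
$R_\alpha$ and~$u$ are smooth, and $A_0>0$. The term~$R_\alpha$ comes from the
remaining solutions, backgrounds included, so that either $R_0>0$ or
$R_\alpha\equiv0$. Outside the strips $S_\alpha(\phi,\zeta)$ is smooth.

A displacement of~$\chi_*$ does not move the surface in the direction~$\nu$ at
first order. Thus
\begin{equation}
u=n(y)\cdot\zeta+O(\zeta^2),\qquad
n=-\,\nu\cdot\frac{\partial F}{\partial\zeta}(\chi_*,0).
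\end{equation}
We call $a_\alpha(y)$ and $b_\alpha(y)$ the values of $A_\alpha$ and~$R_\alpha$ at
$x=0$, $\zeta=0$. For a fold, the points $\chi=\chi_*+\tau e+O(\tau^2)$ have
$x\simeq\frac12\tau^2\,\nu\cdot\partial_e^2F$ and $J\simeq\tau\,\partial_eJ$. This
gives
\begin{equation}
a_\alpha=T_\alpha\,\frac{\sqrt{2\,\nu\cdot\partial_e^2F}}{|\partial_eJ|}
\quad\mbox{(fold)},\qquad\quad
a_\alpha=\frac{T_\alpha}{|J|}\quad\mbox{(edge)},
\end{equation}
taken at~$\chi_*$ and summed if there are several such points. We also need
\begin{equation}
\Delta_i(y)=\frac{a_{1i}}{a_0}-\frac{b_{1i}}{b_0},
\end{equation}
and we set $\Delta_i=0$ if $b_0=0$. At a fold $\Delta_i$ is the jump of~$\cO_i$.
For events without any solution (\ref{eq-ideal}) is undefined. Rather than
discard them, we give $\cO_i$ the value $a_{1i}/a_0$ at the nearest point
of~$\Sigma$, or zero if that point lies in~$Z$.

We can now define the new observables. Let
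\begin{equation}
\label{eq-W}
W(x,y)=\av{p\big(x+n(y)\cdot\zeta\big)} .
\end{equation}
This involves only the distribution of the single variable $n\cdot\zeta$. Put
$\hat A_\alpha=A_\alpha(\phi,0)$ for $x\ge0$ and $\hat A_\alpha=a_\alpha(y)$ for
$x<0$. We set $\hat S_\alpha=S_\alpha$ outside the strips and
\begin{equation}
\label{eq-new}
\hat S_\alpha=R_\alpha(\phi,0)+\hat A_\alpha\,W\quad\mbox{inside},\qquad\quad
\hO_i=\frac{\hat S_{1i}}{\hat S_0},
\end{equation}
with $\hO_i=\cO_i$ where $\hat S_0=0$. In other words, for $x>0$ the solutions
that are about to disappear enter~(\ref{eq-sum}) with the weight
$x^\beta W|J_k|^{-1}$ instead of~$|J_k|^{-1}$. For $x<0$, where they no longer
exist, one adds the term~$a_\alpha W$.

To estimate the quality of~(\ref{eq-new}) we need three properties of
$p(x)=\theta(x)x^{-1/2}$. With $p_z(x)=p(x+z)$ and $|z|\le x_0/2$ they read
\begin{gather}
\label{eq-p1}
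\int_{-\infty}^\infty\dd x\,|p_z-p|=4\sqrt{|z|},\\
\label{eq-p2}
\int_{-x_0}^{x_0}\dd x\,|x|\,|p_z-p|\le C|z|,\qquad
\Big|\int_{-x_0}^{x_0}\dd x\,(p_z-p)\Big|\le C|z| .
\end{gather}
The first and third follow by direct integration. For the second one uses
(\ref{eq-p1}) for $|x|\le2|z|$, and $|p_z-p|\le C|z|x^{-3/2}$ for $x>2|z|$. For
an edge the integral in~(\ref{eq-p1}) equals~$|z|$. Values $|\zeta|>\zeta_0$
have probability~$O(\mu)$. They change all our integrals only by~$O(\mu)$,
because $\int\dd\chi\,T_0$ and $\int_{-x_0}^{x_0}\dd x\,p_z$ are bounded for all
$\zeta$ and~$z$. Averaging~(\ref{eq-p2}) we thus get
\begin{equation}
\label{eq-W1}
\int_{-x_0}^{x_0}\dd x\,|x|\,|W-p|=O(\mu),\qquad
\int_{-x_0}^{x_0}\dd x\,g(x)\,(W-p)=O(\mu)
\end{equation}
for every fixed Lipschitz function~$g$.

Now we compare (\ref{eq-normal}) with~(\ref{eq-new}). Wherever $p(x+u)\neq0$ we
have $A_\alpha(\phi,\zeta)-\hat A_\alpha=O(|\zeta|)$. Replacing $u$ by
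$n\cdot\zeta$ is a shift of order~$\zeta^2$, which by~(\ref{eq-p1}) also costs
$O(|\zeta|)$ in the norm. It follows that
\begin{equation}
\label{eq-L1}
\|\bar S-\hat S\|=O(\mu),\qquad\|\bar S-S\|=O(\sqrt\mu).
\end{equation}
By~(\ref{eq-lip}) we have $X[\hO]=O(\mu)$, and $\bar H$ may be calculated
from~$\hat S$ up to~$O(\mu)$. The remainders in~(\ref{eq-LX}) are $O(\mu)$ both
for $f=\hO$ and for $f=\cO$. The edges contribute only $O(\mu)$ to
$\|\hat S-S\|$, so we are left with the folds, whose union we call~$\Sf$.

For a sum of two contributions one has the identity
\begin{equation}
\label{eq-K}
\begin{split}
\frac{(P_1+R_1)^2}{P_0+R_0}&=\frac{P_1^2}{P_0}+\frac{R_1^2}{R_0}-K(P,R),\\
K(P,R)&=\frac{P_0R_0}{P_0+R_0}\left(\frac{P_1}{P_0}-\frac{R_1}{R_0}\right)^2 .
\end{split}
\end{equation}
We apply it with $P=\hat Ap$ and with $P=\hat AW$, and subtract. The second term
cancels, and the first gives $O(\mu)$ by~(\ref{eq-W1}). If $R\equiv0$ nothing
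else remains. Otherwise, consider first the side $x>0$. Since $K$ is bounded,
the interval $0<x<C'\mu$ contributes~$O(\mu)$. If $C'$ is large enough and
$x\ge C'\mu$, Markov's inequality shows that $|n\cdot\zeta|<x$ with probability
at least~$1/2$. Then $W\ge p/3$ and
\begin{equation}
\big|K(\hat AW,R)-K(\hat Ap,R)\big|\le C\,\frac{|W-p|}{Wp}\le3C\,x\,|W-p|,
\end{equation}
which again integrates to~$O(\mu)$. On the side $x<0$ we have $p=0$. Replacing
$\eta$, $R_\alpha$ and the volume element by their values at $x=0$ changes the
integrand by $O(|x|W)$, and hence the integral by~$O(\mu)$. What is left is the
integral of $\eta K(aW,b)$ over $x<0$.

For the observables~$\cO$ we get from (\ref{eq-G}) and~(\ref{eq-L1}), with
$t_a=\hat A_1/\hat A_0$,
\begin{equation}
\label{eq-old}
H-G[\cO]=\int_{\rm strips}\dd\phi\,\eta\,\hat A_0\,(W-p)
\big[(\cO-t_a)^2-t_a^2\big]+O\big(\|\bar S-\hat S\|\big).
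\end{equation}
At a fold $(\cO-t_a)^2$ is $O(x)$ for $x>0$ and $\Delta^2+O(|x|)$ for $x<0$.
By~(\ref{eq-W1}) everything except the term with~$\Delta^2$ is~$O(\mu)$.

We have thus proved our main result. \emph{For any distribution of~$\zeta$ with
small~$\mu$, the covariance matrix of the couplings is given by~(\ref{eq-loss})
with}
\begin{align}
\label{eq-main1}
L_{ij}[\bO]&=\int_{\Sf}\dd y\,\eta\,\Delta_i\Delta_j\int_{-x_0}^0\dd x\,
\frac{a_0W\,b_0}{a_0W+b_0}+O(\mu)=L_{ij}[\hO]+O(\mu),\\
\label{eq-main2}
L_{ij}[\cO]&=\int_{\Sf}\dd y\,\eta\,\Delta_i\Delta_j\int_{-x_0}^0\dd x\,a_0W
+O(\mu).
\end{align}
No symmetry or smoothness of the error distribution has been used. The
quantity~$a_0W$ is the density of events that are carried across the fold. The
observables~$\cO$ attribute all of them to the remaining solutions, and the loss
is proportional to their number. With~$\hO$ the loss is governed by the smaller
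of $a_0W$ and~$b_0$. Close to the fold this is~$b_0$, because $W$ is large there.

The couplings need not be small. In the iterative procedure of~\cite{DN2} one
expands the cross section around a previous estimate~$\tilde h$. Our formulae
apply at each step for which the new coefficients satisfy the assumptions of
Sect.~\ref{sec-opt}.


\section{Gaussian errors}
\label{sec-gauss}

Let the components of~$\zeta$ be independent Gaussian variables with mean zero
and variance~$\epsilon^2$. Correlations, and a dependence of the resolution on
the final state, are contained in~$F$. We assume $s(y)=|n(y)|>0$ on
$\Sigma\setminus Z$, so that $\epsilon s$ is the resolution normal to the
surface. Then
\begin{equation}
W=(\epsilon s)^{-\beta}\,w_\beta\Big(\frac{x}{\epsilon s}\Big),\qquad
w_0(q)=\Phi(q),\qquad
w_{1/2}(q)=\frac{{\rm e}^{-q^2/4}}{\sqrt2}\,D_{-1/2}(-q),
\end{equation}
where $\Phi$ is the normal distribution function and $D_{-1/2}$ a parabolic
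cylinder function. We write
\begin{equation}
\ell=\ln(1/\epsilon),\qquad\lambda=\frac{a_0}{b_0\,(\epsilon s)^\beta}.
\end{equation}

We begin with the leading terms. The inner integral in~(\ref{eq-main2}) is
$a_0\av{|n\cdot\zeta|^{1/2}}$, up to an exponentially small error. The one
in~(\ref{eq-main1}) is $\epsilon sb_0$ times the integral over $q>0$ of
$\lambda w/(1+\lambda w)$, where
\begin{equation}
w=w_{1/2}(-q)=\frac{{\rm e}^{-q^2/2}}{\sqrt{2\pi}}
\int_0^\infty\frac{\dd z}{\sqrt z}\;{\rm e}^{-qz-z^2/2}.
\end{equation}
The last integral decreases with~$q$ and behaves like $\sqrt{\pi/q}$. Hence
$\lambda w=1$ at a point~$q_*$ with $q_*^2=\ell+O(\ln\ell)$, and
$\lambda w/(1+\lambda w)$ differs from $\theta(q_*-q)$ by at most
$\exp(-|q^2-q_*^2|/2)$. Its integral is therefore $q_*+O(1/q_*)$. With
$\mu=O(\epsilon)$ we obtain
\begin{align}
\label{eq-g1}
L_{ij}[\bO]&=\epsilon\sqrt{\ln(1/\epsilon)}
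\int_{\Sf}\dd y\,\eta\,s\,b_0\,\Delta_i\Delta_j+O(\epsilon),\\
\label{eq-g2}
L_{ij}[\cO]&=\frac{2^{1/4}\,\Gamma(3/4)}{\sqrt\pi}\,\sqrt\epsilon
\int_{\Sf}\dd y\,\eta\,\sqrt s\,a_0\,\Delta_i\Delta_j+O(\epsilon).
\end{align}
Events up to about $\sqrt\ell$ standard deviations beyond the fold should thus
still be attributed to the merged solution.

The remainder in~(\ref{eq-g1}) is only slightly smaller than the leading term,
and it hides the contribution of the edges. We now reduce it by almost a full
power of~$\epsilon$. Put
\begin{equation}
r=\epsilon\ell,\qquad\omega(x)=\frac{\epsilon^2\ell^4}{r+|x|}.
\end{equation}
We call a term negligible if its norm vanishes faster than any power
of~$\epsilon$. Such terms may be dropped, since $K$ and the integrands of
$\bar H$ and~$X$ are Lipschitz functions of the densities. In particular we may
restrict the averages to $|\zeta|\le r$. Smooth functions of~$\zeta$ average to
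their value at zero up to~$O(\epsilon^2)$. This applies to~$\bar\sigma_\alpha$, to
$\bar R_\alpha=\av{R_\alpha}$, and to~$\bar S_\alpha$ away from~$\Sigma$. For the
singular part we claim that, up to negligible terms,
\begin{equation}
\label{eq-point}
\bar P_\alpha\equiv\av{A_\alpha\,p(x+u)}=\big(\hat A_\alpha+O(\omega)\big)\,W .
\end{equation}
Choose $C'$ such that $|u|$ and $|n\cdot\zeta|$ are below $C'r/2$. For $x<-C'r$
both sides are negligible. For $x>C'r$ Taylor expansion gives
\begin{equation}
A_\alpha\,p(x+u)-\hat A_\alpha\,p(x+n\cdot\zeta)
=p(x)\,\big[\zeta\cdot\partial_\zeta A_\alpha(\phi,0)+O(\zeta^2/x)\big].
\end{equation}
The linear term averages to zero, and $p\le CW$. For $|x|\le C'r$ we substitute
$\zeta'=\zeta+n\,(u-n\cdot\zeta)/s^2$, so that $u=n\cdot\zeta'$ exactly. The
Jacobian of this substitution is $1+O(r)$, and the Gaussian exponent changes by
$O(r^3/\epsilon^2)=O(\epsilon\ell^3)$. The new integration region contains the
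ball $|\zeta'|\le r/2$, and $A_\alpha=\hat A_\alpha+O(r)$. All relative errors
are~$O(\omega)$, which proves~(\ref{eq-point}).

In the strips we now have $|\bar S_1-\hO\bar S_0|\le C(\omega W+\epsilon^2R_0)$
and $\bar S_0\ge(W+R_0)/C$. Outside them the integrand of~$X[\hO]$
is~$O(\epsilon^4)$. Since $W\le C|x|^{-1/2}$, we get
$X[\hO]\le C\int\dd x\,\omega^2|x|^{-1/2}+O(\epsilon^4)$.
With~(\ref{eq-excess}) this gives
\begin{equation}
\label{eq-g3}
L[\hO]-L[\bO]=O\big(\epsilon^{5/2}\ell^7\big).
\end{equation}
For the observables of~\cite{NN} the same difference is of
order~$\epsilon^{1/2}$.

To calculate $L[\bO]$ we use a smooth partition of unity and assume that $\eta$
is supported in one strip. We apply (\ref{eq-K}) to $\bar P$ and~$\bar R$. With
$t=A_1/A_0$ we can write
\begin{equation}
\frac{\bar P_1^2}{\bar P_0}=\av{A_0\,t^2\,p(x+u)}
-\min_{t'}\,\av{A_0\,(t-t')^2\,p(x+u)} .
\end{equation}
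The integral $\int\dd\phi\,\eta A_0t^2p(x+u)$ is smooth in~$\zeta$, as the shift
$x\rightarrow x-u$ shows. The second term integrates to~$O(\epsilon^2)$, as one
sees by taking $t'=t(\phi,0)$. So the integrals of the first two terms
in~(\ref{eq-K}) differ from their ideal values by~$O(\epsilon^2)$. By
(\ref{eq-point}) we have $K(\bar P,\bar R)=K(\hat AW,R)+O(\omega)$, and
$\int\dd x\,\omega=O(\epsilon^2\ell^5)$ over the strip. It remains to integrate
\begin{equation}
K(\hat AW,R)-K(\hat Ap,R)=
\frac{\hat A_0R_0^2\,(W-p)}{(R_0+\hat A_0W)(R_0+\hat A_0p)}
\left(t_a-\frac{R_1}{R_0}\right)^2 .
\end{equation}
The first factor is $O(1)$ for $|x|\le C'r$, is $O(\epsilon^2/x^2)$ for $x>C'r$,
and is negligible for $x<-C'r$. We may therefore take all coefficients at $x=0$
and extend the integral to the real line, with an error $O(\epsilon^2\ell^2)$.
The result is
\begin{gather}
\label{eq-g4}
L_{ij}[\bO]=\epsilon\int_\Sigma\dd y\,\eta\,s\,b_0\,\Psi_\beta(\lambda)\,
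\Delta_i\Delta_j+O\big(\epsilon^2\ell^5\big),\\
\Psi_\beta(\lambda)=\int_{-\infty}^\infty\dd q
\left[\frac1{1+\lambda\,p(q)}-\frac1{1+\lambda\,w_\beta(q)}\right].
\end{gather}
The integral in~(\ref{eq-g4}) runs over all folds and edges with $b_0>0$. Up to
logarithms, the remainder is of the order already present in a reaction without
ambiguities.

A special case arises if $b_0=0$ on all folds, as for a single quadratic
equation without background. Then only the edges contribute, and $\cO=\hO$ in
the strips around the folds. At an edge $W-p$ is odd in~$x$, its integral over
$x<0$ is $\epsilon s/\sqrt{2\pi}$, and $\int\dd x\,|x||W-p|=O(\epsilon^2)$. The
quantity $(\cO-t_a)^2$ jumps there from $\Delta^2$ to $\Delta^2/(1+\lambda)^2$.
Hence (\ref{eq-old}) and~(\ref{eq-point}) show that $L[\cO]$ has the
form~(\ref{eq-g4}), with $\Psi_0$ replaced by
\begin{equation}
\tilde\Psi_0(\lambda)=\frac1{\sqrt{2\pi}}\,
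\frac{\lambda^2(2+\lambda)}{(1+\lambda)^2}.
\end{equation}
On the other hand, combining $q$ and~$-q$ and using
$\int_0^\infty\dd q\,\Phi(1-\Phi)=1/(2\sqrt\pi)$, we find
\begin{equation}
\Psi_0(\lambda)=\frac{\lambda^2(2+\lambda)}{1+\lambda}\int_0^\infty\dd q\,
\frac{\Phi(1-\Phi)}{1+\lambda+\lambda^2\,\Phi(1-\Phi)}
<\frac{\tilde\Psi_0(\lambda)}{\sqrt2}.
\end{equation}
Both losses are now of order~$\epsilon$, and the new observables reduce the
coefficient by at least a factor~$\sqrt2$.


\section{Finite widths}
\label{sec-width}

A reconstruction based on mass-shell conditions is smeared even with a perfect
detector. For a resonance of momentum~$k$, mass~$m_R$ and width~$\Gamma_R$, the
variable $\zeta=k^2/m_R^2-1$ has the Breit--Wigner density
$\epsilon/[\pi(\zeta^2+\epsilon^2)]$ with $\epsilon=\Gamma_R/m_R$. All other
factors of the cross section are included in~$T_\alpha$. For several resonances
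we rescale the components of~$\zeta$ to a common~$\epsilon$. Then $n\cdot\zeta$
has a Breit--Wigner density of half-width $\gamma(y)=\epsilon\sum_l|n_l|$, and
$\mu=O(\epsilon\ell)$. This density is the Poisson kernel of the half plane, so
that for a fold
\begin{equation}
\label{eq-WBW}
W={\rm Re}\,(x+{\rm i}\gamma)^{-1/2}.
\end{equation}
For $x<-\gamma$ this equals $\frac12\gamma|x|^{-3/2}\,(1+O(\gamma^2/x^2))$. Using
the leading term for all $x<0$ changes the inner integral in~(\ref{eq-main1})
by~$O(\gamma)$. With $\int_0^\infty\dd z/(1+z^{3/2})=4\pi/(3\sqrt3)$ and
$\int_{-\infty}^0\dd x\,W=\sqrt{2\gamma}$ we obtain
\begin{align}
\label{eq-w1}
L_{ij}[\bO]&=\frac{4\pi}{3\sqrt3}\int_{\Sf}\dd y\,\eta\,b_0^{1/3}
\Big(\frac{a_0\gamma}2\Big)^{2/3}\Delta_i\Delta_j+O(\epsilon\ell),\\
\label{eq-w2}
L_{ij}[\cO]&=\int_{\Sf}\dd y\,\eta\,a_0\sqrt{2\gamma}\;\Delta_i\Delta_j
+O(\epsilon\ell).
\end{align}
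The observables~$\hO$ attain~(\ref{eq-w1}). A sensitivity calculated in the
narrow-width approximation is thus too optimistic by a term of order
$(\Gamma_R/m_R)^{2/3}$, although total rates are correct up to order
$\Gamma_R/m_R$~\cite{UK}.

As an illustration take the leptonic decay of a $W$~boson without transverse
momentum. Let $\chi$ be the cosine of the decay angle with respect to the beam,
and suppose that only the transverse momentum~$p_{\rm T}$ of the charged lepton
is used. Then
\begin{equation}
\phi=\frac{4p_{\rm T}^2}{m_W^2}=(1+\zeta)(1-\chi^2),\qquad
T_0=\frac38\,(1+\chi^2),\qquad T_1=\frac3{16}\,(1-3\chi^2).
\end{equation}
Here $h$ is twice the longitudinal fraction, and terms odd in~$\chi$ have been
omitted because they cancel in~(\ref{eq-sum}). We add a smooth background that
does not depend on~$h$ and has density~$b_0$ at the fold $\phi=1$. We have
$x=1-\phi$, $a_0=3/8$, $\Delta=1/2$ and $\gamma=\epsilon$. The leading terms are
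\begin{equation}
L[\cO]\simeq\frac3{32}\sqrt{2\epsilon},\qquad
L[\hO]\simeq\frac{\pi}{3\sqrt3}\,b_0^{1/3}\Big(\frac{3\epsilon}{16}\Big)^{2/3}.
\end{equation}
For $\epsilon=0.026$ and $b_0=0.1$ they equal $0.021$ and~$0.008$. The full
information without width and background is $\frac34(\pi-3)=0.106$. These numbers
omit the remainders and only indicate the size of the effect.


\section{Intersections of folds and edges}
\label{sec-inter}

So far the acceptance had to vanish near~$Z$. We now consider $\eta=1$. Let
$Z_\rho$ be the set of points within a distance~$\rho$ of~$Z$. We write
$1=(1-\eta_\rho)+\eta_\rho$, where $0\le\eta_\rho\le1$ is smooth, equals one
near~$Z$ and vanishes outside~$Z_\rho$. Since $H$ and~$G$ are linear in the
acceptance, the previous results apply to the first part. In the estimates below
$H$ and~$G$ are taken with~$\eta_\rho$. Constants called~$C$ do not depend
on~$\rho$, while those in~$O(\mu)$ may.

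Suppose first that the smearing is a pure detector effect. By this we mean that
$T_\alpha$ does not depend on~$\zeta$, and that $\phi$ depends on~$\chi$ only
through $\phi'=F(\chi,0)$. Then $2f(\phi)\cO(\phi')-f(\phi)^2\le\cO(\phi')^2$
gives
\begin{equation}
\label{eq-lower}
H-G[f]\ge-O(\mu)\qquad\mbox{for all bounded }f,
\end{equation}
and in particular for $f=\bO$. Whatever the structure of~$Z$, its neighbourhood
can then only add to the loss, and (\ref{eq-main1}) with acceptance $1-\eta_\rho$
is a lower bound for the analysis without cuts.

For general smearing we shall prove (\ref{eq-lower}), together with an upper
bound, under three conditions. (i)~All zeros of~$J$ in~$B$ are fold points.
(ii)~Different folds cross transversally in $\phi$-space, after final states
related by an exchange of indistinguishable jets have been identified.
(iii)~$\Sigma$ and~$Z$ are contained in real algebraic sets of codimension one
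and two. This is the typical situation when the reconstruction leads to
quadratic equations. Edges may meet each other and the folds in any way.

We cover the relevant region by finitely many small patches. In each patch the
solutions lie on finitely many regular branches and folds. Fold~$j$ is given by
$v_j^2=x_j+u_j\equiv D_j$, and a solution is counted only if it lies in~$B$. Let
$U_r$ be the set of points within a distance~$r$ of~$\Sigma$ or of one of the
surfaces $x_j=0$, where $r$ is now a free parameter. We define
\begin{equation}
m(\phi)=1+\sum_{j<j'}\max\big(|x_j|,|x_{j'}|\big)^{-1/2}.
\end{equation}
We use the following theorem~\cite{Wongkew}. Inside a ball of radius $\rho\ge r$,
the $r$-neighbourhood of a real algebraic set of codimension~$k$ has volume at
most $Cr^k\rho^{d-k}$, where $C$ depends only on~$d$ and on the degree. The same
bound is elementary for a compact piece of a smooth surface. Covering $Z_\rho$ by
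$C\rho^{2-d}$ balls, we see that $U_r\cap Z_\rho$ has volume at most~$Cr\rho$. By
condition~(ii) the set $m>\Lambda$ has volume at most $C\Lambda^{-4}$, and its
intersection with~$U_r$ has volume at most $Cr\Lambda^{-2}$. Integrating
over~$\Lambda$ we get, for small $r$ and~$\rho$,
\begin{equation}
\label{eq-vol}
\int_{U_r}\!\dd\phi\,m\le Cr,\qquad
\int_{U_r\cap Z_\rho}\!\!\dd\phi\,m\le Cr\sqrt\rho,\qquad
\int_{U_r}\!\dd\phi\,m^2\le Cr\ln\frac1r .
\end{equation}
Summing the last bound over the shells $2^{-k-1}<|x_j|\le2^{-k}$ shows that
$Y=m^2\,(1+\sum_j|x_j|^{-1/2})$ is integrable. Moreover, the integral of
$|D_j|^{-1/2}$ over any subset of a patch is at most $C$ times the square root of
its volume. Therefore
\begin{equation}
\label{eq-mass}
\int_{U_r\cap Z_\rho}\dd\phi\,S_0(\phi,\zeta)\le C\sqrt{r\rho}.
\end{equation}

With $g_k=T_0/|J|$ and $t_k=T_1/T_0$ taken at the solution~$\chi_k$, we put
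\begin{equation}
Q(\zeta,f)=\sum_kg_k\,(t_k-f)^2,
\end{equation}
suppressing the argument~$\phi$. This is minimal at
$f=\cO_\zeta\equiv S_1(\phi,\zeta)/S_0(\phi,\zeta)$. The integral
$\int\dd\phi\,\eta_\rho\sum_kg_kt_k^2=\int\dd\chi\,\eta_\rho(F)\,T_1^2/T_0$ is
smooth in~$\zeta$. Hence
\begin{equation}
\label{eq-Q}
H-G[f]=\int\dd\phi\,\eta_\rho\,\big[\av{Q(\zeta,f)}-Q(0,\cO)\big]+O(\mu),
\end{equation}
where we may again assume $|\zeta|\le\zeta_0$.

Let $\kappa$ be a large constant and let $\phi$ lie outside~$U_{\kappa|\zeta|}$.
On the segment from $0$ to~$\zeta$ no solution appears or disappears, and
$D_j/x_j$ stays between $1/2$ and~$2$. For a solution on fold~$j$ the
weight~$g_k$ is of exact order $x_j^{-1/2}$, and
$|\partial_\zeta g_k|\le Cx_j^{-3/2}$, $|\partial_\zeta t_k|\le Cx_j^{-1/2}$. On
the regular branches all these quantities are bounded. Among the folds that
carry a solution, if there are any, let $j$ have the smallest~$x_j$. All other
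weights are at most~$Cm$. The solutions on fold~$j$ therefore satisfy
$|t_k-f|\le Cm\sqrt{x_j}$ along the segment, both for $f=\cO$ and for
$f=\cO_\zeta$. They contribute at most $Cm^2x_j^{-1/2}$ to $|\partial_\zeta Q|$.
Any other fold contributes at most $Cx_{j'}^{-3/2}\le Cm^2x_{j'}^{-1/2}$. Thus
\begin{equation}
\label{eq-out}
|Q(\zeta,f)-Q(0,f)|\le C|\zeta|\,Y\qquad
\mbox{for }\phi\notin U_{\kappa|\zeta|}\mbox{ and }f=\cO,\ \cO_\zeta .
\end{equation}

Next let $t_*(\phi)$ be the value of $T_1/T_0$ at the point~$\chi_*$ of the
fold~$j$ with the smallest~$|x_j|$. If the patch contains no fold we put $t_*=0$.
On fold~$j$ we have $|t_k-t_*|\le C(|D_j|^{1/2}+|\zeta|)$, so that
\begin{equation}
\label{eq-in}
Q(\zeta,t_*)\le C\Big(1+\zeta^2|D_j|^{-1/2}+\sum_{j'\neq j}|D_{j'}|^{-1/2}\Big).
\end{equation}
In particular $Q(0,\cO)\le Q(0,t_*)\le Cm$. For any~$f$ the difference
$Q(\zeta,f)-Q(0,\cO)$ is therefore at least $-Cm$ inside~$U_{\kappa|\zeta|}$.
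Outside it is at least $Q(\zeta,\cO_\zeta)-Q(0,\cO_\zeta)\ge-C|\zeta|Y$. With
(\ref{eq-vol}) and~(\ref{eq-Q}) this proves~(\ref{eq-lower}).

For the upper bound let $r\le\rho$, and let $f_r$ equal $t_*$ in~$U_r$ and $\cO$
elsewhere. If $\kappa|\zeta|\le r$ we use (\ref{eq-out}) outside~$U_r$ and
(\ref{eq-in}) inside. A term $|D_{j'}|^{-1/2}$ in~(\ref{eq-in}) is at most~$Cm$,
unless both $|x_j|$ and~$|x_{j'}|$ are below~$r$. By condition~(ii) the latter
region contributes at most~$Cr^{3/2}$. The integral of~(\ref{eq-in}) over
$U_r\cap Z_\rho$ is thus at most $Cr\sqrt\rho$. If $\kappa|\zeta|>r$ we use
(\ref{eq-out}) outside~$U_{\kappa|\zeta|}$, and inside we use
$Q\le CS_0(\phi,\zeta)$ together with~(\ref{eq-mass}). Altogether
\begin{equation}
\label{eq-upper}
H-\bar H\le H-G[f_r]\le C\sqrt\rho\,
\Big(r+\av{|\zeta|^{1/2}\,\theta(\kappa|\zeta|-r)}\Big)+O(\mu).
\end{equation}

For Gaussian errors we take $r$ to be a large multiple of $\epsilon\sqrt\ell$,
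and for finite widths we take $r=\epsilon^{2/3}$. In both cases the bracket
is~$O(r)$, and $\mu/r\rightarrow0$. The choice $r=0$ gives $f_r=\cO$ and the bound
$C\sqrt{\rho\epsilon}+O(\mu)$. By~(\ref{eq-lower}) the same bound holds for the
contribution of~$\eta_\rho$ to~$X[\cO]$. By the Cauchy--Schwarz inequality
and~(\ref{eq-L1}) it then also holds for the last term of~(\ref{eq-LX}).

We now let first $\epsilon$ and then $\rho$ tend to zero. The surface integrals
stay bounded because of (\ref{eq-lower}) and~(\ref{eq-upper}), and so they
converge to the integrals over all of~$\Sf$. We conclude that \emph{under
conditions (i) to~(iii) the leading terms (\ref{eq-g1}), (\ref{eq-g2}),
(\ref{eq-w1}) and~(\ref{eq-w2}) hold with $\eta=1$}, with remainders of smaller
order than the respective leading power. Since the integrand of~(\ref{eq-G}) is
concave in~$f$, the explicit observables $(1-\eta_\rho)\,\hO+\eta_\rho f_r$ attain
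the optimal coefficient up to~$O(\sqrt\rho)$.


\section{Conclusions}
\label{sec-concl}

Precision measurements with neutrinos in the final state have to cope with
reconstruction ambiguities and with smearing at the same time. Explicit optimal
observables were known for ambiguities alone~\cite{NN}, while the combined
problem has been treated numerically. We have given explicit
observables~(\ref{eq-new}) for the combined problem and have determined the
minimal covariance matrix, (\ref{eq-loss}) with~(\ref{eq-main1}), for any
distribution of small errors. Besides the ingredients of the ideal analysis one
needs only the distribution of the error normal to the surfaces where the number
of solutions changes.

The two effects do not decouple. If two solutions merge in the presence of
another contribution with a different dependence on the couplings, the ideal
observables lose information of order~$\epsilon^{1/2}$. The new ones reduce this
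to the unavoidable amount, which is of order $\epsilon\sqrt{\ln(1/\epsilon)}$ for
Gaussian errors and $(\Gamma_R/m_R)^{2/3}$ for finite widths. The bounds apply
equally to matrix-element and machine-learning analyses and can serve as analytic
benchmarks for them. They also give the leading correction to sensitivity studies
made with ideal kinematics.

Our results are asymptotic, and we have not evaluated the remainders for a
particular detector. They concern parameters that do not move the singular
surfaces, which excludes masses. If cusps or higher singularities are accepted,
as may happen with quartic reconstruction equations, we have proved only the
lower bound on the loss, and only for detector smearing. With a cut around such
points all formulae of Sects.~\ref{sec-amb} to~\ref{sec-width} apply.


\end{document}
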